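\documentclass[letterpaper,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Su}{{\rm S}}
\newcommand{\M}{{\rm M}}
\newcommand{\Mb}{\overline{\rm M}}
\newcommand{\J}{{\rm J}}
\newcommand{\V}{{\rm V}}
\newcommand{\F}{{\rm F}}
\newcommand{\T}{{\rm T}}
\newcommand{\E}{{\rm E}}
\newcommand{\A}{{\rm A}}
\newcommand{\HH}{{\rm H}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{Isogenies of K3 Surfaces from O'Grady's Tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
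\maketitle

\begin{abstract}
\noindent We prove that a Hodge similitude of multiplier two between projective K3 surfaces is algebraic as soon as one of the two N\'eron-Severi lattices contains $\E_6$ over $\Q$. The same holds for multiplier three, with $\A_2^{\oplus 5}$ in place of $\E_6$. This gives infinitely many families of dimension thirteen, respectively nine, which are too large to come from symplectic automorphisms of K3 surfaces or from their deformations on Hilbert schemes. The correspondences are obtained from K3 surfaces fixed by birational automorphisms of O'Grady's ten-dimensional manifolds.
\end{abstract}

\section{Isogenies and Hodge Similitudes of K3 Surfaces}
\label{sec:intro}
All varieties are complex. We write $\HH$ for the hyperbolic plane and take root lattices to be negative definite. For a lattice ${\rm N}$, the symbol ${\rm N}(m)$ denotes ${\rm N}$ with its form multiplied by $m$, and ${\rm N}_\Q={\rm N}\otimes\Q$. Let $\M$ be a projective K3 surface or, more generally, a projective irreducible symplectic manifold. The group $\HH^2(\M,\Z)$ carries the Beauville-Bogomolov form, which for a surface is the intersection form. We denote by $\T_\M\subset\HH^2(\M,\Q)$ the orthogonal complement of $\NS(\M)$.

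\begin{dfn}
A \emph{Hodge similitude of multiplier} $\lambda$ is an isomorphism of rational Hodge structures $\psi\colon\T_\M\to\T_{\M'}$ with $(\psi x,\psi y)=\lambda\,(x,y)$ for all $x,y$. It is \emph{algebraic} if it is the restriction of the map $\HH^2(\M,\Q)\to\HH^2(\M',\Q)$ induced by an algebraic cycle on $\M\times\M'$ with rational coefficients.
\end{dfn}

\noindent Compositions of algebraic similitudes are algebraic. Between K3 surfaces so are inverses, because $\lambda\psi^{-1}$ is the transpose of $\psi$.

One has the following isometries over $\Q$, for every positive integer $\lambda$:
\begin{equation}
\label{eq:rational}
\HH(\lambda)_\Q\simeq\HH_\Q,\qquad
\E_8(\lambda)_\Q\simeq(\E_8)_\Q\simeq(\E_6\oplus\A_2)_\Q\simeq(\A_2^{\oplus4})_\Q .
\end{equation}
By surjectivity of the period map, every projective K3 surface $\X$ therefore has a partner $\Y$ with a Hodge similitude $\T_\X\to\T_\Y$ of multiplier $\lambda$. Witt cancellation gives
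\begin{equation}
\label{eq:ns}
\NS(\Y)_\Q\simeq\NS(\X)(\lambda)_\Q .
\end{equation}
The Hodge conjecture predicts that all these similitudes are algebraic. For $\lambda=1$, and hence for every square $\lambda$, this is a theorem of Buskin \cite{buskin}, reproved by Huybrechts \cite{huymot}.

The basic examples with non-square multiplier are geometric isogenies. If $\X$ has a symplectic automorphism of prime order $p$, the minimal resolution $\Y$ of the quotient is a K3 surface \cite{nikulin}, and the rational map $\X\dashrightarrow\Y$ induces an algebraic similitude of multiplier $p$. The dual two-isogenies of Clingher and Doran \cite{cd}, between $\HH\oplus\E_7\oplus\E_7$-polarized K3 surfaces and double planes branched over six lines, are of this kind. The construction requires many divisor classes: the quotient has eight nodes for $p=2$ and six cusps for $p=3$. Its projective families thus have at most eleven, respectively seven, moduli.

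\section{Outline of the Paper}
\label{sec:outline}
We construct the predicted cycles on larger families. Set
$${\rm R}_2=\E_6,\qquad {\rm R}_3=\A_2^{\oplus5}.$$

\begin{theorem}
\label{thm:main}
Let $p=2$ or $3$, and let $\X$ and $\Y$ be projective K3 surfaces. Assume that $({\rm R}_p)_\Q$ embeds isometrically in $\NS(\X)_\Q$ or in $\NS(\Y)_\Q$. Then every Hodge similitude $\T_\X\to\T_\Y$ of multiplier $p$ is algebraic.
\end{theorem}

\begin{cor}
\label{cor:main}
Let $\psi\colon\T_\X\to\T_\Y$ be a Hodge similitude of projective K3 surfaces.
\begin{itemize}
\item[(a)] If the multiplier is two, then $\psi$ is algebraic in each of the following cases: $\X$ contains a configuration of smooth rational curves of type $\E_6$ or $3\A_2$; $\X$ is a double cover of a smooth cubic surface; $\X$ has Picard rank at least nine.
\item[(b)] If the multiplier is three, then $\psi$ is algebraic if $\X$ contains a configuration of type $5\A_2$, or has Picard rank at least thirteen.
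\item[(c)] Let $d\geq1$. The map $\psi$ is algebraic if its multiplier is two and $\X$ belongs to the thirteen-dimensional family polarized by $\langle2d\rangle\oplus\E_6$. It is algebraic if its multiplier is three and $\X$ belongs to the nine-dimensional family polarized by $\langle2d\rangle\oplus\E_8\oplus\A_2$. In both cases the Hodge conjecture holds for $\X\times\Y$ when $\X$ is very general in its family.
\end{itemize}
\end{cor}

\noindent The closest earlier results are the following. Varesco \cite{varesco} combined Nikulin's quotients with Buskin's theorem. His method treats multipliers two and three when $\NS(\X)_\Q$ contains $\E_8$, respectively $\A_2^{\oplus6}$. Symplectic involutions on fourfolds of ${\rm K3}^{[2]}$ type fix a K3 surface \cite{camere,mongardi}. These surfaces, studied by Camere, Garbagnati, G.~Kapustka and M.~Kapustka \cite{cgkk}, give similitudes of multiplier two in families of dimension twelve. Deformations of automorphisms of Hilbert schemes induced from a K3 surface cannot go further: the invariant lattice has rank fifteen for $p=2$ and eleven for $p=3$, which allows twelve and eight projective moduli. To our knowledge, the families in Corollary \ref{cor:main}(c) are the first to exceed these bounds.

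For small transcendental rank, similitudes of arbitrary multiplier can be obtained from algebraic Kuga-Satake correspondences; see Paranjape \cite{paranjape}, Floccari \cite{floccari} and Varesco \cite{varesco}. Proofs of the Kuga-Satake conjecture and of the Hodge conjecture for all products of K3 surfaces were announced in October 2026 \cite{openai} and then withdrawn; see Lekili and Sheridan \cite{ls}. We do not use them.

Theorem \ref{thm:main} falls short of that general problem. It says nothing about Picard rank at most six or about other prime multipliers. The cycles are not written down explicitly, and we do not claim that they come from rational maps.

The proof follows the idea of deforming a fixed K3 surface together with an ambient symplectic manifold, which we take from \cite{cgkk} and \cite{floccari}. The new ambient manifold is O'Grady's tenfold, whose second Betti number is twenty-four. The symmetries we need are only birational. They are induced by automorphisms of cubic fourfolds, and their lattices were studied by Marquand and Muller \cite{mm} and by Billi, Grossi and Marquand \cite{bgm}. In Section \ref{sec:lsv} we find a fixed surface and make the action regular on a singular model. In Section \ref{sec:deform} we deform this model and compute the multiplier. Section \ref{sec:link} relates suitable deformed tenfolds, isometrically this time, to K3 surfaces. Section \ref{sec:proof} combines the two correspondences.

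\section{Intermediate Jacobian Fibrations}
\label{sec:lsv}
A manifold of ${\rm OG10}$ type has second cohomology lattice
$$\Gamma=\HH^{\oplus3}\oplus\E_8^{\oplus2}\oplus\A_2 .$$
Let $\V\subset\PP^5$ be a smooth cubic fourfold, $\F(\V)$ its variety of lines, and ${\rm P}_\V$ the primitive part of $\HH^2(\F(\V),\Z)$. As a lattice, ${\rm P}_\V\simeq\HH^{\oplus2}\oplus\E_8^{\oplus2}\oplus\A_2$. The incidence correspondence identifies ${\rm P}_\V$ with the primitive part of $\HH^4(\V,\Z)$, up to sign and Tate twist \cite{bd}.

Let $\U\subset\check\PP^5$ be the set of smooth hyperplane sections of $\V$ and $\J_\U\to\U$ the family of their intermediate Jacobians. Each fiber has a canonical theta divisor, which is irreducible \cite{cg}. We use the following known facts. The compactification is due to Laza, Sacc\`a and Voisin \cite{lsv} for general $\V$ and to Sacc\`a \cite{sacca} for all $\V$. For its cohomology see \cite{sacca,mo,bgm}.

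\begin{theorem}
\label{thm:lsv}
\begin{itemize}
\item[(a)] The family $\J_\U\to\U$ extends to a Lagrangian fibration $\J(\V)\to\check\PP^5$ on a projective manifold of ${\rm OG10}$ type.
\item[(b)] Let ${\rm L}$ be the pull-back of the hyperplane class and $\Theta$ the closure of the relative theta divisor. Then $({\rm L},{\rm L})=0$ and $({\rm L},\Theta)=1$, so that these classes span a copy of $\HH$. Its orthogonal complement in $\HH^2(\J(\V),\Z)$ is Hodge isometric to ${\rm P}_\V$.
\item[(c)] An algebraic cycle on $\V\times\J(\V)$ induces an isomorphism from the transcendental part of $\HH^4(\V,\Q)$ to $\T_{\J(\V)}$.
\end{itemize}
\end{theorem}

\subsection{Two Special Families of Cubics}
For $p=2$, consider the cubics
\begin{equation}
\label{eq:v2}
f(x_0,x_1,x_2,x_3)+x_4^2\,\ell_1+x_4x_5\,\ell_2+x_5^2\,\ell_3=0,
\end{equation}
where the $\ell_i$ are linear forms in $x_0,\dots,x_3$. They are invariant under $\sigma={\rm diag}(1,1,1,1,-1,-1)$. For $p=3$, consider the cubics
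\begin{equation}
\label{eq:v3}
f_1(x_0,x_1)+f_2(x_2,x_3)+f_3(x_4,x_5)+\tau(x_0,x_1;x_2,x_3;x_4,x_5)=0,
\end{equation}
where $\tau$ is trilinear. They are invariant under $\sigma={\rm diag}(1,1,\zeta,\zeta,\zeta^2,\zeta^2)$, with $\zeta$ a primitive cube root of unity.

These are two of the families of cubics with a symplectic automorphism. They have $32-20=12$ and $20-12=8$ moduli. From now until the end of Section \ref{sec:deform}, $\V$ is a very general member of one of them. The lattice $\E$ of Hodge classes in ${\rm P}_\V$ is then known \cite{lz,bgm}. For $p=2$ it is $\E_8(2)$. For $p=3$ it is the negative definite Coxeter-Todd lattice, which has rank twelve and discriminant group $(\Z/3)^6$, and is rationally isometric to $\A_2^{\oplus6}$.

Write $\J=\J(\V)$ and identify $\HH^2(\J,\Z)$ with $\Gamma$. By Theorem \ref{thm:lsv}(b), one has $\NS(\J)=\langle{\rm L},\Theta\rangle\oplus\E$. Define
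$$\Lambda=\E^\perp\subset\Gamma,\qquad\text{so that}\qquad \Lambda_\Q=\langle{\rm L},\Theta\rangle_\Q\oplus\T_\J .$$
The signature of $\Lambda$ is $(3,13)$ for $p=2$ and $(3,9)$ for $p=3$. By (\ref{eq:rational}) and Witt cancellation, $\Lambda$ is rationally isometric to $\HH^{\oplus3}\oplus\E_8\oplus\A_2$, respectively to $\HH^{\oplus3}\oplus\A_2^{\oplus3}$. In both cases
\begin{equation}
\label{eq:complement}
(\Lambda\oplus{\rm R}_p)_\Q\ \simeq\ (\HH^{\oplus3}\oplus\E_8^{\oplus2})_\Q ,
\end{equation}
and the right side is the rational K3 lattice.

\subsection{A Fixed Elliptic Surface}
The automorphism $\sigma$ acts on $\J_\U$, hence birationally on $\J$. Let $\Pi\subset\check\PP^5$ be the pencil of hyperplanes spanned by $x_4,x_5$ if $p=2$, and by $x_0,x_1$ if $p=3$. This line is a connected component of the fixed locus of $\sigma$ in $\check\PP^5$.

\begin{lem}
\label{lem:fixed}
The line $\Pi$ meets $\U$. The fixed locus of $\sigma$ in $\J_\U$ has a connected component $\Su^\circ$ which is a family of elliptic curves over $\Pi\cap\U$. The divisor $\Theta$ has degree $p$ on these curves. Moreover, $\sigma$ is symplectic on $\J$ and acts trivially on $\Lambda$.
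\end{lem}

\begin{proof}
A member of $\Pi$ cuts out a threefold $G=0$ with
$$G=f(x_0,\dots,x_3)+x^2\ell(x_0,\dots,x_3)\qquad\text{or}\qquad G=a\,x^3+f_2+f_3+x\,b(x_2,x_3;x_4,x_5),$$
where $x$ is the coordinate remaining from the pair that spans $\Pi$. For general coefficients it is smooth.

The space $\HH^{2,1}$ of this threefold consists of the residues of the forms $u\,\Omega/G^2$, where $u$ is linear and $\Omega$ is the standard twisted four-form on $\PP^4$. For $p=2$ both $x$ and $\Omega$ change sign under $\sigma$. For $p=3$ both are invariant. In either case the invariant subspace is the line given by $u=x$, and every other eigenvalue has multiplicity greater than one. The identity component of the fixed group of $\sigma$ in the intermediate Jacobian is therefore an elliptic curve ${\rm C}$. These curves form the component $\Su^\circ$.

The symmetric idempotent attached to ${\rm C}$ is $\frac1p(1+\sigma+\dots+\sigma^{p-1})$. In a principally polarized abelian variety, the degree of the polarization on an elliptic subgroup is the least positive integer that multiplies this idempotent into an endomorphism \cite[Section 12.1]{bil}. Hence $\Theta\cdot{\rm C}$ divides $p$. If it were $1$, then ${\rm C}$ would split off as a principally polarized factor, and the theta divisor would be reducible. Thus $\Theta\cdot{\rm C}=p$.

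Let $\omega$ be the symplectic form of $\J$, and write $\sigma^*\omega=c\,\omega$. At a point of $\Su^\circ$, the form $\omega$ pairs the tangent space of the base perfectly with the tangent space of the fiber. It therefore pairs the $1$-eigenspace of the former with the $c$-eigenspace of the latter. The first has dimension one, being the tangent line of $\Pi$. On the fiber, $1$ is the only eigenvalue of multiplicity one. So $c=1$, and $\sigma$ acts trivially on $\T_\J$. It also preserves ${\rm L}$ and $\Theta$.
\end{proof}

\subsection{A Model with a Regular Action}
\begin{prop}
\label{prop:model}
There are a projective irreducible symplectic manifold $\M$, isomorphic to $\J$ in codimension one, and a birational morphism $\pi\colon\M\to\Mb$ onto a normal projective variety, both over $\check\PP^5$, with the following properties:
\begin{itemize}
\item[(a)] the part of $\Mb$ lying over $\U$ is $\J_\U$, and $\sigma$ extends to an automorphism of $\Mb$;
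\item[(b)] the subspace $\pi^*\HH^2(\Mb,\Q)$ of $\HH^2(\M,\Q)=\Gamma_\Q$ contains $\Lambda_\Q$.
\end{itemize}
\end{prop}

\begin{proof}
For an ample class $A$ on $\J$, put $h=\sum_{i=0}^{p-1}(\sigma^i)^*A$. This class is invariant, big and of positive square. It is relatively ample over $\U$, and its stable base locus has codimension at least two. As $A$ varies in the ample cone, $h$ fills an open cone in the invariant subspace $\NS(\J)_\R^\sigma$.

On manifolds of a fixed deformation type, the extremal rays of negative square in the Mori cone are spanned by integral classes of bounded square; see \cite{av}, and \cite{mo} for explicit bounds in ${\rm OG10}$ type. The hyperplanes orthogonal to integral classes of bounded negative square are locally finite in the positive cone. We may therefore choose an integral $h$ such that each of these hyperplanes through $h$ contains all of $\NS(\J)^\sigma_\R$.

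Let $\varphi\colon\J\to\check\PP^5$ be the fibration. Choose a klt boundary $\Delta\sim_\Q\varepsilon h$, and run the minimal model program for $(\J,\Delta)$ over $\check\PP^5$, as in \cite{bchm}. No divisor is contracted, because the stable base locus of $h$ contains none. All steps are thus flops, and the minimal model $\M$ is smooth by \cite{namikawa}. It has a birational morphism $\pi$ to the relative canonical model
$$\Mb={\rm Proj}_{\check\PP^5}\bigoplus_{m\geq0}\varphi_*\mathcal{O}_\J(mh).$$
The map $\sigma$ is an isomorphism in codimension one, preserves $h$, and covers an automorphism of $\check\PP^5$. It therefore acts on $\Mb$. Since $h$ is relatively ample over $\U$, we obtain (a).

The variety $\Mb$ has rational singularities. Hence $\pi^*$ is injective on $\HH^2$, and its image consists of the classes of degree zero on all contracted curves \cite{bl}. By the cone theorem, the classes of these curves are combinations of finitely many extremal rays. The rays are orthogonal to $h$, so they have negative square. By the choice of $h$ they are orthogonal to ${\rm L}$ and $\Theta$. Being algebraic, they are also orthogonal to $\T_\J$. This proves (b).
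\end{proof}

\begin{lem}
\label{lem:surface}
The normalization of the closure of $\Su^\circ$ in $\Mb$ has only rational double points, and its minimal resolution has trivial canonical bundle.
\end{lem}

\begin{proof}
The quotient $\Mb/\sigma$ is a symplectic variety in the sense of Beauville \cite{beauville}. Near the image of a point of $\Su^\circ$ it is isomorphic to $\C^2\times(\C^8/(\Z/p))$, where the group acts freely on $\C^8\setminus\{0\}$. So the closure of $\Su^\circ$ maps finitely and birationally onto an irreducible component of the singular locus of $\Mb/\sigma$. By Kaledin's theorem \cite[Theorem 2.3]{kaledin}, the normalization of such a component is again a symplectic variety. For a surface, this is the assertion.
\end{proof}

\section{Deformations of the Fixed Surface}
\label{sec:deform}
Consider the period domain
$$\mathcal{D}_\Lambda=\{[\omega]\in\PP(\Lambda\otimes\C)\ :\ (\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.$$
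Its dimension exceeds that of the family of cubics by two. In the extra directions the classes ${\rm L}$ and $\Theta$ need not stay algebraic, so that both the fibration and the cubic disappear. The fixed surface survives.

\begin{theorem}
\label{thm:family}
There are an open ball $B\subset\mathcal{D}_\Lambda$, a smooth family $(\M_t)_{t\in B}$ of marked manifolds of ${\rm OG10}$ type in which $\M_t$ has period $t$, a smooth family $(\Su_t)_{t\in B}$ of K3 surfaces, and a locally constant family of linear maps
$$r_t\colon\Lambda_\Q\longrightarrow\HH^2(\Su_t,\Q),$$
such that:
\begin{itemize}
\item[(a)] if $\M_t$ is projective, then $\Su_t$ is projective and $r_t$ is induced by an algebraic cycle on $\M_t\times\Su_t$;
\item[(b)] one has $(r_tx,r_ty)=p\,(x,y)$ for all $x,y\in\Lambda_\Q$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the following results of Bakker and Lehn \cite{bl}. The variety $\Mb$ has a universal locally trivial deformation. Its base is smooth, and the period map identifies it with an open subset of the period domain of $\HH^2(\Mb,\Z)$. The morphism $\pi$ extends to a simultaneous resolution over this base, whose fibers are the deformations of $\M$ with the same periods.

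By Proposition \ref{prop:model}(b), we may restrict these families to a small ball $B\subset\mathcal{D}_\Lambda$ centered at the period of $\M$, which we denote by $0$. We obtain
$$\mathcal{M}\longrightarrow\overline{\mathcal{M}}\longrightarrow B .$$
The ball will be shrunk when necessary. By universality, $\sigma$ acts on the universal family. It acts trivially on $\Lambda$, hence on $B$. It therefore acts fiber-wise on $\overline{\mathcal{M}}$.

We claim that $\overline{\mathcal{M}}\to B$ is equivariantly a product near each fixed point $x\in\Mb$. Choose coordinates $t_1,\dots,t_n$ on $B$. By local triviality, $\partial/\partial t_i$ lifts to a holomorphic vector field $\xi_i$ near $x$. After averaging over the group, we may assume that $\xi_i$ is invariant. Then
$$(y,t)\longmapsto\exp(t_1\xi_1)\cdots\exp(t_n\xi_n)(y)$$
is an equivariant isomorphism of germs $(\Mb,x)\times(B,0)\to(\overline{\mathcal{M}},x)$. Its inverse is obtained by following the flows backwards. This proves the claim.

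The reduced fixed locus of $\sigma$ in $\overline{\mathcal{M}}$ is consequently proper and locally trivial over $B$, and so is its normalization. Take the connected component of the normalization which contains $\Su^\circ$. By Lemma \ref{lem:surface}, it is a locally trivial family of surfaces with rational double points. Repeatedly blowing up the reduced singular locus resolves all its fibers minimally. We obtain a smooth proper family $\mathcal{S}\to B$, whose fibers $\Su_t$ are K3 surfaces or complex tori, together with a morphism $g\colon\mathcal{S}\to\overline{\mathcal{M}}$ over $B$.

By proper base change, the classes of $\Lambda_\Q\subset\HH^2(\Mb,\Q)$ extend to $\overline{\mathcal{M}}$ for $B$ small. Their pull-backs to $\M_t$ are the classes of $\Lambda_\Q\subset\Gamma_\Q$ under the marking. We define $r_t$ by pulling them back to $\Su_t$ under $g_t$.

Suppose that $\M_t$ is projective. The map $g_t$ is generically finite onto its image, and this image is dominated by a subvariety of $\M_t$. Hence $\Su_t$ is Moishezon, and so projective. The fiber product of $\M_t$ and $\Su_t$ over $\Mb_t$ is a closed subvariety of $\M_t\times\Su_t$ which maps onto $\Su_t$. Choose in it an irreducible surface ${\rm Z}$ of degree $e>0$ over $\Su_t$. For $x\in\Lambda_\Q$, the classes $x$ and $r_tx$ have the same pull-back to ${\rm Z}$. Therefore $\frac1e[{\rm Z}]$ induces $r_t$. This proves (a).

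By Huybrechts' criterion \cite{huybasic}, $\M_t$ is projective whenever $t$ is orthogonal to a rational vector of positive square. Such points are dense in $B$, because $\Lambda$ has three positive directions. At each of them, (a) shows that $r_t$ sends the period to a class of type $(2,0)$, which has square zero. The quadratic form $x\mapsto(r_tx,r_tx)$ does not depend on $t$. It thus vanishes on $B$, and hence on the whole irreducible quadric $(x,x)=0$. It follows that $(r_tx,r_ty)=\lambda\,(x,y)$ for a constant $\lambda$.

We evaluate $\lambda$ at $t=0$. The class $r_0{\rm L}$ is that of a fiber ${\rm C}$ of the elliptic fibration $\Su_0\to\Pi$. Theorem \ref{thm:lsv}(b) and Lemma \ref{lem:fixed} give
$$\lambda=\lambda\,({\rm L},\Theta)=(r_0{\rm L},r_0\Theta)=\Theta\cdot{\rm C}=p .$$
This proves (b). In particular $r_t$ is injective. Since $\Lambda$ has rank greater than six, $\Su_t$ is not a torus.
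\end{proof}

\section{Tenfolds Polarized by the Lattice $\HH$}
\label{sec:link}
Theorem \ref{thm:family} leads from a tenfold to a K3 surface, with multiplier $p$. We now need a correspondence of multiplier one from a K3 surface to the tenfold. It will come from a second copy of $\HH$ in the N\'eron-Severi lattice, unrelated to ${\rm L}$ and $\Theta$. We first recall a standard specialization principle.

\begin{lem}
\label{lem:specialize}
Let $({\rm W}_s)$ be a smooth proper family of K\"ahler manifolds over a small ball, and $z$ a locally constant rational cohomology class. If $z$ is a rational combination of classes of analytic subvarieties of ${\rm W}_s$ for a non-meager set of parameters $s$, then this holds for every $s$.
\end{lem}

\begin{proof}
Choose a smooth family of K\"ahler metrics on the fibers. The relative cycle space has countably many irreducible components. On each of them the cohomology class is constant, so that the volume is a continuous function of $s$ alone. By Bishop's theorem, each component is proper over the ball (see \cite{fujiki}), and its image is a closed analytic subset. The set of parameters in question is a countable union of finite intersections of such images. If it is not meager, one of these intersections is the whole ball.
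\end{proof}

\begin{prop}
\label{prop:link}
Let $\M'$ be a projective manifold of ${\rm OG10}$ type such that $\NS(\M')$ contains $\HH$, and let $\X$ be a projective K3 surface. Then every Hodge isometry $\iota\colon\T_\X\to\T_{\M'}$ is algebraic.
\end{prop}

\begin{proof}
Write $\HH^2(\M',\Z)=\HH\oplus{\rm P}$. The lattice ${\rm P}$ lies in the genus of $\HH^{\oplus2}\oplus\E_8^{\oplus2}\oplus\A_2$, which has only one class. By surjectivity of the period map \cite{huybasic}, there are a manifold $\F$ of ${\rm K3}^{[2]}$ type, a class $\eta\in\NS(\F)$ of square six and divisibility two, and a Hodge isometry
$$j\colon\eta^\perp\longrightarrow{\rm P}.$$
The manifold $\F$ is projective, since $(\eta,\eta)>0$. We first show that $j$ is induced by an algebraic cycle.

Deform the pairs $(\F,\eta)$ and $(\M',\HH)$ over a common twenty-dimensional ball, so that $j$ remains a Hodge isometry. Let $s$ be a very general parameter. The Hodge structure ${\rm P}_s$ then has no Hodge classes and has rational endomorphism algebra $\Q$. It is Hodge isometric to ${\rm P}_{\V_s}$ for a smooth cubic fourfold $\V_s$ \cite{laza}.

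Two manifolds of ${\rm K3}^{[2]}$ type, or two of ${\rm OG10}$ type, are birational if their integral second cohomology groups are Hodge isometric \cite{markmansurvey,onorati}. Hence $\F_s$ is birational to $\F(\V_s)$ and, by Theorem \ref{thm:lsv}(b), $\M'_s$ is birational to $\J(\V_s)$. Consider the chain
$$\HH^2(\F_s)\to\HH^2(\F(\V_s))\to\HH^6(\F(\V_s))\to\HH^4(\V_s)\to\HH^2(\J(\V_s))\to\HH^2(\M'_s),$$
with rational coefficients. The outer maps come from the birational equivalences. The inner ones are the square of the Pl\"ucker class, the incidence correspondence, and the cycle of Theorem \ref{thm:lsv}(c). Every map is algebraic and is an isomorphism on transcendental parts. The composite is thus a non-zero rational multiple of $j$ on $\eta^\perp$.

After rescaling, we have for every very general $s$ an algebraic class on $\F_s\times\M'_s$ inducing $j$. There are only countably many rational classes, so one of them occurs for a non-meager set of parameters. By Lemma \ref{lem:specialize} and Chow's theorem, it is algebraic on $\F\times\M'$.

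The incidence correspondence gives an algebraic Hodge isometry $\T_\X\to\T_{\X^{[2]}}$. Through it, regard $j^{-1}\iota$ as a Hodge isometry $\T_{\X^{[2]}}\to\T_\F$. By Witt's theorem it extends to a Hodge isometry $\HH^2(\X^{[2]},\Q)\to\HH^2(\F,\Q)$. Markman \cite{markman} proved that every such isometry between projective manifolds of ${\rm K3}^{[n]}$ type is algebraic. Therefore $\iota=j\circ(j^{-1}\iota)$ is algebraic.
\end{proof}

\section{Construction of the Correspondences}
\label{sec:proof}
\subsection{Choice of a Period Point}
We return to the lattices $\E$ and $\Lambda$ in $\Gamma$, and to the ball $B$ of Theorem \ref{thm:family}. Although $B$ is small, it meets every rational isometry class that we need.

\begin{prop}
\label{prop:period}
Let $\X$ be a projective K3 surface such that $\T_\X$ embeds isometrically in $\Lambda_\Q$. Then there is $t\in B$ such that $\M_t$ is projective, $\NS(\M_t)$ contains $\HH$, and $\T_{\M_t}$ is Hodge isometric to $\T_\X$.
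\end{prop}

\begin{proof}
Fix an embedding $\T_\X\subset\Lambda_\Q$. Its orthogonal complement contains a vector $v$ whose square $c$ is a positive integer.

If $p=2$, we first adjust the embedding. Here $\E=\E_8(2)$ and $\E^\vee=\frac12\E$. The sublattice $\E$ is primitive in ${\rm P}=\langle{\rm L},\Theta\rangle^\perp$, and ${\rm P}$ has odd discriminant. So the orthogonal projection ${\rm P}\to\frac12\E$ is surjective. Choose $e\in\E$ with $(e,e)=-4$ if $c$ is odd and $(e,e)=-8$ if $c$ is even. In both cases there is $e'\in\E$ with $(e',e')=-4$ and $(e,e')=2$. Take a vector of ${\rm P}$ projecting to $e/2$. Adding a suitable vector of $\langle{\rm L},\Theta\rangle\simeq\HH$, we obtain $w\in\Gamma$ with the same projection, and with square equal to the even integer $c+\frac14(e,e)$. Then $w-e/2$ lies in $\Lambda_\Q$ and has square $c$. By Witt's theorem we may assume that
$$v=w-e/2 .$$
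The vectors $w$ and $e'$ belong to $\Gamma\cap(\Q v\oplus\E_\Q)$, and $(w,e')=1$. They span an even lattice of determinant
$$-4(w,w)-1\equiv-1\pmod 8,$$
which is therefore a hyperbolic plane over $\Z_2$.

Now let $p$ be $2$ or $3$. The group ${\rm SO}(\Lambda\otimes\R)$ acts transitively on $\mathcal{D}_\Lambda$. By weak approximation \cite[Section 101]{omeara}, the group ${\rm SO}(\Lambda_\Q)$ is dense in ${\rm SO}(\Lambda\otimes\R)\times{\rm SO}(\Lambda\otimes\Q_2)$. Choose $\gamma\in{\rm SO}(\Lambda_\Q)$ which moves the period of $\X$ to a point $t\in B$, and which is so close to the identity $2$-adically that $\gamma\oplus{\rm id}_\E$ preserves $\Gamma\otimes\Z_2$. The lattice $\NS(\M_t)$ contains the indefinite lattice
$${\rm N}=\Gamma\cap(\Q\,\gamma v\oplus\E_\Q).$$
Thus $\M_t$ is projective, and $\T_{\M_t}=\gamma(\T_\X)$.

We check that ${\rm N}\otimes\Z_\ell$ contains a hyperbolic plane for every prime $\ell$. If $p=\ell=2$, such a plane is spanned by $(\gamma\oplus{\rm id}_\E)w$ and $e'$. In every other case $\E\otimes\Z_\ell$ has an even unimodular summand of rank at least six, and this summand contains a hyperbolic plane.

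As ${\rm N}$ is also indefinite, some lattice in its genus contains $\HH$. The local hyperbolic planes show, moreover, that the local spinor norm groups of ${\rm N}$ contain all units. The genus therefore consists of one spinor genus, and by Eichler's theorem of one class \cite[Sections 102 and 104]{omeara}. Hence ${\rm N}$ contains $\HH$.
\end{proof}

\subsection{Proofs of the Main Results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi\colon\T_\X\to\T_\Y$ have multiplier $p$. Its transpose $p\,\psi^{-1}$ also has multiplier $p$, and one is algebraic if and only if the other is. We may therefore assume that $({\rm R}_p)_\Q$ embeds in $\NS(\X)_\Q$. By (\ref{eq:complement}) and Witt cancellation, its orthogonal complement in $\HH^2(\X,\Q)$ is isometric to $\Lambda_\Q$. So $\T_\X$ embeds in $\Lambda_\Q$.

Choose $t\in B$ and a Hodge isometry $\iota\colon\T_\X\to\T_{\M_t}$ as in Proposition \ref{prop:period}. It is algebraic by Proposition \ref{prop:link}. By Theorem \ref{thm:family}, the K3 surface $\Su_t$ is projective, and $r_t$ restricts to an injective morphism of Hodge structures on $\T_{\M_t}\subset\Lambda_\Q$. Its image is irreducible and has a non-zero $(2,0)$-part, so it equals $\T_{\Su_t}$. We obtain
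$$\T_\X\ \xrightarrow{\ \iota\ }\ \T_{\M_t}\ \xrightarrow{\ r_t\ }\ \T_{\Su_t}\ \xrightarrow{\ \psi\circ(r_t\iota)^{-1}\ }\ \T_\Y .$$
The middle map is algebraic and has multiplier $p$. The last map is therefore a Hodge isometry between projective K3 surfaces. It extends to their rational second cohomology by Witt's theorem, and is algebraic by \cite{buskin,huymot}. The composite of the three maps is $\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By (\ref{eq:rational}), one has $(\A_2^{\oplus3})_\Q\simeq(\E_6)_\Q$ and $(\E_8\oplus\A_2)_\Q\simeq(\A_2^{\oplus5})_\Q$. Theorem \ref{thm:main} then covers the configurations of curves in (a) and (b), and the families in (c). The Picard lattice of a smooth cubic surface contains $\E_6$, so that of a K3 double cover $\X$ contains $\E_6(2)$. By (\ref{eq:ns}), the space $\NS(\Y)_\Q$ then contains $(\E_6)_\Q$.

By the Hasse-Minkowski theorem, a non-degenerate rational quadratic space embeds in another one whenever it does so over $\R$ and the codimension is at least three. Since ${\rm R}_2$ and ${\rm R}_3$ have ranks six and ten, this gives the statements about Picard ranks.

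Finally, for $\X$ very general in one of the families of (c), the Hodge endomorphisms of $\T_\X$ are the rational scalars. The Hodge classes on $\X\times\Y$ are then spanned by products of algebraic classes on the two factors and by the class of $\psi$. The latter differs from the class of a cycle inducing $\psi$ by such products, so it is algebraic.
\end{proof}

\end{document}
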